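\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\jj{\mathrm{j}}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title{No three eigenvalues, except possibly the first three, determine a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every triple of indices other than $(1,2,3)$, we prove that there are two non-isometric triangles whose Dirichlet eigenvalues with those indices coincide. This was known for $(1,2,4)$, by work of G\'omez-Serrano and Orriols, and for some infinite families of triples, by work of Cavallina, Endo and Liu. The only triple left out is the one that Antunes and Freitas conjectured to determine a triangle. We also show that four consecutive eigenvalues of large index do not determine a triangle. The proofs are not computer-assisted.
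\end{abstract}

\maketitle

\section{Introduction}

Kac \cite{Kac} asked whether a planar domain $D$ can be recovered from the eigenvalues $0<\lambda_1<\lambda_2\le\lambda_3\le\dots$ of
\[
-\Delta u=\lambda u\ \text{ in } D,\qquad u=0\ \text{ on }\partial D .
\]
The answer is negative for general polygons \cite{GWW}, but positive within the class of triangles \cite{Durso,GM}. Chang and DeTurck \cite{CD} proved that finitely many eigenvalues suffice for a given triangle, their number depending on the triangle.

Triangles depend on three parameters, so one would like to know which triples of eigenvalues determine them. On the basis of numerical experiments, Antunes and Freitas \cite{AF} conjectured that $\lambda_1,\lambda_2,\lambda_3$ do, and observed that $\lambda_1,\lambda_2,\lambda_4$ do not; see also \cite[Conjecture 6.46]{LS}. G\'omez-Serrano and Orriols \cite{GSO} gave a computer-assisted proof of the second statement. Recently, Cavallina, Endo and Liu \cite{CEL} ruled out every triple containing both indices $1$ and $4$, again with computer assistance. They also ruled out every triple containing two indices at which the eigenvalues of the $30^\circ$--$60^\circ$--$90^\circ$ triangle coincide. Our main result covers all triples but one.

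\begin{thm}\label{main}
Let $i<j<k$ be positive integers with $(i,j,k)\ne(1,2,3)$. Then there are non-isometric triangles $T$ and $T'$ such that $\lambda_n(T)=\lambda_n(T')$ for $n=i,j,k$.
\end{thm}

The same tools show that more eigenvalues than parameters may still be too few.

\begin{thm}\label{four}
For every sufficiently large $n$ there are non-isometric triangles $T$ and $T'$ such that $\lambda_m(T)=\lambda_m(T')$ for $m=n,n+1,n+2,n+3$.
\end{thm}

\begin{rmk}
We do not decide whether $\lambda_1,\lambda_2,\lambda_3$ determine a triangle. If the conjecture of Antunes and Freitas holds, Theorem~\ref{main} is optimal and completes the classification of triples.
\end{rmk}

We use two mechanisms. The first one takes place among very flat triangles, whose low eigenvalues are governed by a one-dimensional operator with a piecewise linear potential. This reduction is known \cite{FS,OB}; see also \cite{DR}. We differentiate the eigenvalues of that operator with respect to the position of the top vertex, and show that the quotient of two spectral gaps is not monotone if $i\ge2$, or if $k=j+1\ge4$. As in \cite{GSO}, the Poincar\'e--Miranda theorem then produces exact coincidences.

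The second mechanism handles the triples $(1,j,k)$ with $k\ge j+2$. As the aperture of an isosceles triangle increases, its first odd eigenvalue crosses the even ones. This gives one triangle with $\lambda_k=\lambda_{k+1}$ and another with $\lambda_{k-1}=\lambda_k$. Degeneracies in the spectra of triangles were explored numerically by Berry and Wilkinson \cite{BW}. We prove that these particular ones split linearly when the base is tilted, so that $\lambda_k$ goes down at the first triangle and up at the second. We also prove that $\lambda_j/\lambda_1$ is strictly monotone between them. The intermediate value theorem then gives an isosceles triangle and a scalene one with the same $\lambda_1,\lambda_j,\lambda_k$.

Besides elementary evaluations, the only numerical data we use are the first zeros of $\Ai$ and $\Ai'$ and two zeros of $J_6$, taken from \cite{AS}.

Section~\ref{flat} treats flat triangles and Section~\ref{iso} isosceles ones. Both theorems are proved in Section~\ref{proofs}.

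\section{The spectrum of a flat triangle}\label{flat}

\subsection{Reduction to one dimension}

For $0<p\le1/2$, $q=1-p$ and $h>0$, let $T(p,h)$ be the triangle with vertices $(-q,0)$, $(p,0)$, $(0,h)$. Put $V_p(x)=x/p$ for $x\ge0$ and $V_p(x)=-x/q$ for $x\le0$. Let $\kappa_1(p)<\kappa_2(p)<\dots$ be the eigenvalues of $-d^2/dx^2+V_p$ on $L^2(\RR)$. The next lemma is the two-term asymptotics of \cite{FS,OB}. We include a proof because we need uniformity in $p$.

\begin{lemma}\label{limit}
For fixed $n$, as $h\to0$ and uniformly for $p$ in compact subsets of $(0,1/2]$,
\[
\lambda_n(T(p,h))=\frac{\pi^2}{h^2}+\Big(\frac{2\pi^2}{h^2}\Big)^{2/3}\big(\kappa_n(p)+o(1)\big).
\]
\end{lemma}

\begin{proof}
Let $H=h(1-V_p)$ and $u(x,y)=H^{-1/2}F(x,\eta)$, with $\eta=y/H\in(0,1)$. This substitution preserves $L^2$ norms, and
\[
\int|\nabla u|^2=\Big\|F_x-\frac{H'}{H}\Big(\eta F_\eta+\frac F2\Big)\Big\|^2+\Big\|\frac{F_\eta}{H}\Big\|^2 .
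\]
We have $|H'|\le h/p$, and $\|\eta F_\eta+F/2\|\le\|F_\eta\|$ on each vertical segment. Hence this form is $1+O(h/p)$ times $\|F_x\|^2+\|F_\eta/H\|^2$. The latter separates in the basis $\sin l\pi\eta$, and the modes $l\ge2$ only contribute eigenvalues above $4\pi^2/h^2$. So, up to a factor $1+O(h/p)$, we may replace $\lambda_n$ by the $n$-th Dirichlet eigenvalue of $-d^2/dx^2+\pi^2/H^2$ on $(-q,p)$.

The lower bound follows from $(1-V_p)^{-2}\ge1+2V_p$ after rescaling $x$ by $(h^2/2\pi^2)^{1/3}$. For the upper bound, impose Dirichlet conditions at $x=\pm h^{1/2}$, between which $(1-V_p)^{-2}=1+2V_p+O(h)$. The rescaled intervals exhaust $\RR$, so the rescaled eigenvalues decrease to $\kappa_n(p)$. The convergence is locally uniform by Dini's theorem.
\end{proof}

Given indices $n_1<\dots<n_d$ with $d\ge3$, define $\Gamma(p)\in\RR^{d-2}$ by
\[
\Gamma_l=\frac{\kappa_{n_{l+2}}-\kappa_{n_{l+1}}}{\kappa_{n_{l+1}}-\kappa_{n_l}},\qquad 1\le l\le d-2 .
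\]
We say that a continuous map from a cube of $\RR^m$ to $\RR^m$ satisfies condition (M) if, for each $l$, its $l$-th component is positive on one of the two faces orthogonal to the $l$-th axis and negative on the other. By the Poincar\'e--Miranda theorem \cite{Miranda}, such a map has a zero.

\begin{lemma}\label{transfer}
Let $K\subset\RR^{d-2}$ be a closed cube, let $P,P':K\to(0,1/2)$ be continuous with $P\neq P'$ everywhere, and let $L$ be an invertible matrix. If $L(\Gamma\circ P-\Gamma\circ P')$ satisfies \textup{(M)}, then there are two non-isometric triangles that share $\lambda_{n_1},\dots,\lambda_{n_d}$.
\end{lemma}

\begin{proof}
Compare $T=T(P(\xi),h)$ and $T'=T(P'(\xi),\tau h)$ for $(\xi,\tau)\in K\times[1/C,C]$. By Lemma~\ref{limit}, the quotients of gaps formed with their eigenvalues converge uniformly to $\Gamma(P)$ and $\Gamma(P')$ as $h\to0$. With $g=\kappa_{n_2}-\kappa_{n_1}>0$, we also have, uniformly,
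\[
h^{-2/3}\Big(\frac{\lambda_{n_2}}{\lambda_{n_1}}(T')-\frac{\lambda_{n_2}}{\lambda_{n_1}}(T)\Big)\longrightarrow\Big(\frac4{\pi^2}\Big)^{1/3}\big(\tau^{2/3}g(P')-g(P)\big).
\]
For large $C$ this limit is negative at $\tau=1/C$ and positive at $\tau=C$. For small $h$, the Poincar\'e--Miranda theorem therefore gives $(\xi,\tau)$ at which $T$ and $T'$ have the same quotients of gaps and the same $\lambda_{n_2}/\lambda_{n_1}$. After a dilation of $T'$ the $d$ eigenvalues agree. The triangles are not similar, since $p$ is the smaller of the two fractions into which the altitude cuts the longest side.
\end{proof}

\subsection{The motion of the limiting eigenvalues}

Let $f(z)=\Ai(-z)$, so that $f''=-zf$ and $f(0),f'(0)>0$. Define a continuous phase $\vartheta(U)$, $U=z^{3/2}\ge0$, by $\vartheta(0)=0$ and $\tan\vartheta=\sqrt z\,f(z)/f'(z)$. Then
\begin{equation}\label{phase}
\vartheta'(U)=\frac23+\frac{\sin2\vartheta}{6U}.
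\end{equation}
The phase reaches $\pi/2$ at $z=1.018792\ldots$ and $\pi$ at $z=2.338107\ldots$, the first zeros of $f'$ and $f$. The first of these has $U>1$, so \eqref{phase} shows that $\vartheta$ is strictly increasing. Put
\[
\chi(U)=\vartheta(U)-\tfrac23U-\tfrac\pi4 .
\]

\begin{lemma}\label{chi}
We have $\chi\le0.1$ everywhere, and $|\chi|\le0.1$ when $\vartheta\ge\pi/2$. As $U\to\infty$,
\[
\chi(U)=\frac{1-6\cos2\vartheta}{48U}+O(U^{-2}).
\]
\end{lemma}

\begin{proof}
By \eqref{phase}, $d\chi/d\vartheta=\sin2\vartheta/(4U+\sin2\vartheta)$. So $\chi$ increases up to $0.0998\ldots$ at $\vartheta=\pi/2$, decreases to $-0.027\ldots$ at $\vartheta=\pi$, and keeps alternating. For $\vartheta\ge\pi/2$ we have $\vartheta'\le5/6$, so $U$ grows by more than $1/2$ when $\vartheta$ grows by $\pi/2$. The successive oscillations of $\chi$ therefore decrease in size, which proves the bounds.

The classical asymptotics of $\Ai$ and $\Ai'$ give $\chi\to0$. The derivative of $(1-6\cos2\vartheta)/(48U)$ is $\chi'+(6\cos2\vartheta-\cos4\vartheta)/(48U^2)$. By an integration by parts, the last term has integral $O(U^{-2})$ over $(U,\infty)$.
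\end{proof}

For $x>0$, the decaying solution of $-u''+V_pu=\kappa u$ is $f(p^{2/3}\kappa-p^{-1/3}x)$, and similarly for $x<0$. Matching at $0$ shows that $w_n=\kappa_n^{3/2}$ is determined by
\begin{equation}\label{quant}
\vartheta(pw_n)+\vartheta(qw_n)=n\pi,\qquad\text{that is,}\qquad \tfrac23w_n=(n-\tfrac12)\pi-\chi(pw_n)-\chi(qw_n).
\end{equation}
Write $U_n=pw_n$, $z_n=U_n^{2/3}=p^{2/3}\kappa_n$ and $\vartheta_n=\vartheta(U_n)$. As $\vartheta$ is increasing, \eqref{quant} shows that $\vartheta_n$ increases continuously and strictly from $0$ to $n\pi/2$ as $p$ goes from $0$ to $1/2$. By Lemma~\ref{chi},
\begin{equation}\label{wn}
\tfrac23w_n\ge(n-\tfrac12)\pi-0.2\ \text{ always},\qquad \tfrac23w_n\le(n-\tfrac12)\pi+0.2\ \text{ if }\vartheta_n\ge\pi/2 .
\end{equation}

Now differentiate \eqref{quant} in $p$. Since $\sin2\vartheta(qw_n)=-\sin2\vartheta_n$, equation \eqref{phase} gives $p\vartheta'(pw_n)+q\vartheta'(qw_n)=2/3$, and we obtain
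\[
\frac{dw_n}{dp}=-\frac{\sin2\vartheta_n}{4pq},\qquad \frac{d\kappa_n}{dp}=-\frac{p^{1/3}}{6pq}\,G(z_n),\qquad\text{where } G(z)=\frac{\sin2\vartheta(z^{3/2})}{\sqrt z}.
\]
Write $G[a,b]=(G(b)-G(a))/(b-a)$. For three indices $i<j<k$ it follows that
\begin{equation}\label{DD}
\frac{\Gamma'}{\Gamma}=-\frac{\mathcal D}{6q},\qquad \mathcal D=G[z_j,z_k]-G[z_i,z_j].
\end{equation}

\begin{prop}\label{nonmono}
Let $i<j<k$. If $i\ge2$, or if $i=1$ and $k=j+1\ge4$, then $\Gamma'$ takes both signs on $(0,1/2)$.
\end{prop}

\begin{proof}
We have $|G(z)|\le z^{-1/2}$, with equality when $\vartheta$ is an odd multiple of $\pi/4$. Hence $G$ has a global minimum, and all its minimizers have phase at most $3\pi/4$. Since $j\ge2$, we can choose $p$ so that $z_j$ is the largest minimizer. Then $\mathcal D>0$. It remains to find $p$ with $\mathcal D<0$.

\emph{Case $i\ge2$.} For $m\ge1$, let $\zeta_m$ be the largest maximizer of $G$ on $\{\vartheta\ge m\pi\}$. Its phase lies in $(m\pi,m\pi+\pi/4]$ and $G(\zeta_m)>0$. It suffices to find $p$ and $m$ with $z_j=\zeta_m$ and $G(z_i)\le G(\zeta_m)$. Define $p_1<p_2\le1/2$ by $\vartheta_i(p_1)=\pi/2$ and $\vartheta_i(p_2)=\pi$.

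Suppose first that $z_j(p_2)\le\zeta_1$. As $\vartheta_j(1/2)\ge3\pi/2$, there is $p\in[p_2,1/2)$ with $z_j=\zeta_1$. There $\vartheta_i\ge\pi$, so $G(z_i)\le G(\zeta_1)$.

Otherwise, let $m$ be the largest integer with $\zeta_m<z_j(p_2)$. By Lemma~\ref{chi},
\[
\frac{U_j(p_2)}{\zeta_m^{3/2}}\le\Big(\frac{\zeta_{m+1}}{\zeta_m}\Big)^{3/2}\le\frac{(m+1)\pi+0.1}{(m-\frac14)\pi-0.1}<2.83 .
\]
On the other hand, \eqref{wn} with $i\ge2$ and $j\ge3$ gives
\[
\frac{U_j(p_2)}{U_j(p_1)}=\frac{U_i(p_2)}{U_i(p_1)}\cdot\frac{w_i(p_1)}{w_i(p_2)}\cdot\frac{w_j(p_2)}{w_j(p_1)}\ge3.47\cdot0.918\cdot0.95>3 .
\]
So $z_j=\zeta_m$ for some $p\in(p_1,p_2)$, and there $G(z_i)<0$.

\emph{Case $i=1$, $k=j+1\ge4$.} Choose $p$ so that $\vartheta_j=j\pi/2-\pi/4$ if $j$ is odd, and $\vartheta_j=j\pi/2-3\pi/4$ if $j$ is even. Then $G(z_j)=z_j^{-1/2}$. Lemma~\ref{chi} and \eqref{wn} give $p=U_j/w_j>0.27$, the worst case being $j=4$, and $|\frac23(w_k-w_j)-\pi|\le0.4$. Thus
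\[
\beta=\vartheta_k-\vartheta_j=\tfrac23p(w_k-w_j)+\chi(U_k)-\chi(U_j)\in[0.54,1.98],
\]
and $G(z_k)=z_k^{-1/2}\cos2\beta\le\frac12z_j^{-1/2}$. Using also $G(z_1)\le z_1^{-1/2}$, we get
\[
G[z_j,z_k]\le-\frac1{2\sqrt{z_j}\,(z_k-z_j)},\qquad G[z_1,z_j]\ge-\frac1{\sqrt{z_j}\,(z_1+\sqrt{z_1z_j})}.
\]
So $\mathcal D<0$ provided that $2(\kappa_k-\kappa_j)<\kappa_1+\sqrt{\kappa_1\kappa_j}$. This holds because \eqref{wn} gives $\kappa_1>1.6$, $\kappa_j>5$ and $\kappa_k-\kappa_j\le\frac23(w_k-w_j)w_j^{-1/3}<1.6$.
\end{proof}

\section{The spectrum of a thin isosceles triangle}\label{iso}

For $0<\omega\le\pi/12$ let $T_\omega=\{0<x<1,\ |y|<x\tan\omega\}$. We use polar coordinates $(r,\theta)$ at the apex, and set
\[
\nu=\frac{\pi}{2\omega}\ge6,\quad \eps=\nu^{-2/3}\le0.303,\quad t=\tan\omega,\quad R=\sec\omega,\quad \delta=1.3\,\eps^3\le0.0362,\quad \eta=\frac\theta\omega .
\]
On the base $B=\{x=1\}$ we have $r=\sec\theta$ and $dy=r^2d\theta$. The functions $\tan\theta/\theta$ and $\theta^{-2}\sec\theta\log\sec\theta$ are increasing. Evaluating at $\pi/12$ gives
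\begin{equation}\label{elem}
t\le1.024\,\omega,\quad R\le1.0353,\quad R^2\le1+2.6\,\eps^3,\qquad r-1\le r\log r\le\delta\eta^2\ \text{ on }B .
\end{equation}
Let $S_1<S_2\le\dots$ be the eigenvalues with eigenfunctions even in $y$, and let $A$ be the first eigenvalue with an odd eigenfunction. It is simple in the odd class, being the first eigenvalue of half the triangle.

Eigenfunctions belong to $H^2(T_\omega)$ by convexity \cite{Grisvard}, and they are $O(r^\nu)$ at the apex, with gradient $O(r^{\nu-1})$. This justifies the integrations by parts below, and in particular the identity of Rellich type \cite{Rellich}
\begin{equation}\label{rellich}
\int_{\partial T_\omega}(\partial_nu)^2\,X\cdot n=2\int_{T_\omega}DX\,\nabla u\cdot\nabla u-\frac12\int_{T_\omega}u^2\,\Delta\operatorname{div}X
\end{equation}
for the vector fields $X$ that we use. Eigenfunctions are real and normalized in $L^2$. For an eigenfunction $u$ with eigenvalue $\lambda$, put
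\[
b(\theta)=\frac{r\,u_x}{\sqrt{2\lambda}}\Big|_B .
\]
By \eqref{rellich} with $X=r\partial_r$, this is a unit vector in $L^2(-\omega,\omega)$. Norms and inner products of functions of $\theta$ are taken in that space.

\subsection{Comparison with a sector}

Let $\jj_{\mu,n}$ be the $n$-th positive zero of the Bessel function $J_\mu$, and $-a_n$ the $n$-th zero of $\Ai$. Qu and Wong \cite{QW} proved that, for all $\mu>0$,
\[
0<\jj_{\mu,n}-\mu-2^{-1/3}a_n\,\mu^{1/3}<\tfrac3{20}\,2^{1/3}a_n^2\,\mu^{-1/3}.
\]
In particular
\[
\frac{\jj_{\nu,1}}\nu<1+1.856\eps+1.034\eps^2,\qquad \frac{\jj_{2\nu,1}}\nu<2+2.339\eps+0.821\eps^2,\qquad \frac{\jj_{3\nu,1}}\nu>3+2.675\eps .
\]
The quotient of the last two bounds increases with $\eps$. Hence
\begin{equation}\label{thr}
\jj_{2\nu,1}\le2.785\,\nu,\qquad \jj_{2\nu,1}^2\delta^2\le0.37,\qquad R^2\jj_{2\nu,1}^2\le0.58\,\jj_{3\nu,1}^2 .
\end{equation}

We also need a lower bound for $\jj_{\nu,2}$. By \cite[Proposition 3.1]{FLPS}, the number of positive zeros of $J_\nu$ up to $x\ge\nu$ is at most $\frac14+\frac1\pi\big(\sqrt{x^2-\nu^2}-\nu\arccos\frac\nu x\big)$. Writing $\jj_{\nu,2}=\nu v^2$, this gives
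\[
\frac{7\pi}4\le2\nu\int_1^v\sqrt{s^2-s^{-2}}\,ds .
\]
Since $s^2-s^{-2}\le4(s-1)$ on $[1,2]$, either $v>2$ or $v\ge1+(21\pi/32)^{2/3}\eps$. In both cases
\begin{equation}\label{j2}
\jj_{\nu,2}\ge\nu\,(1+1.619\eps)^2 .
\end{equation}

The triangle lies between the sectors $\{|\theta|<\omega\}$ of radii $1$ and $R$. The unit sector has eigenvalues $\jj_{l\nu,n}^2$, with $l$ odd for even eigenfunctions and $l$ even for odd ones. Domain monotonicity in each parity class and \eqref{thr} give
\begin{equation}\label{sector}
\frac{\jj_{2\nu,1}^2}{R^2}\le A\le\jj_{2\nu,1}^2,\qquad S_n\le\jj_{\nu,n}^2,\qquad S_n\ge\frac{\jj_{\nu,n}^2}{R^2}\ \text{ whenever }S_n\le\jj_{2\nu,1}^2 .
\end{equation}

Let $\varphi_1=\omega^{-1/2}\cos\nu\theta$ and $\varphi_2=\omega^{-1/2}\sin2\nu\theta$. Direct integration gives
\begin{equation}\label{moments}
\begin{gathered}
\|\eta\varphi_1\|^2=\frac13-\frac2{\pi^2},\qquad\|\eta\varphi_2\|^2=\frac13-\frac1{2\pi^2},\qquad\langle\eta\varphi_1,\varphi_2\rangle=\frac{32}{9\pi^2},\\
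\|\eta^2\varphi_1\|\le\gamma_1:=0.203,\qquad\|\eta^2\varphi_2\|\le\gamma_2:=0.338 .
\end{gathered}
\end{equation}

\begin{lemma}\label{mode}
Let $u$ be an even or odd eigenfunction with eigenvalue $\lambda\le\jj_{2\nu,1}^2$. After a change of sign of $u$ if necessary:
\begin{itemize}
\item if $u$ is odd, then $\|b-\varphi_2\|\le0.38$;
\item if $u$ is even, then $\|b-\varphi_1\|\le0.26$ and $\int_{T_\omega}u_\theta^2\le\nu^2+1.35\,\eps^3\lambda$. Moreover, $f(r)=J_\nu(\sqrt\lambda\,r)$ satisfies $|f(1)|\le0.0075\,|f'(1)|$.
\end{itemize}
In particular, every $S_n\le\jj_{2\nu,1}^2$ is simple in the even class.
\end{lemma}

\begin{proof}
Let $m=1$ in the even case and $m=2$ in the odd case, and write $\varphi=\varphi_m$, $\gamma=\gamma_m$, $\mu=m\nu$. Note that $\lambda\ge\jj_{\mu,1}^2/R^2>\mu^2$. Extend $u$ by zero to the sector of radius $R$, and decompose it as $u=f(r)\varphi(\theta)+u^\perp$, with $u^\perp$ orthogonal to $\varphi$ on every arc. On $(0,1]$, $f$ is a multiple of $J_\mu(\sqrt\lambda\,r)$. Lommel's integral gives
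\begin{equation}\label{lommel}
f'(1)^2+(\lambda-\mu^2)f(1)^2=2\lambda M,\qquad M=\int_0^1f^2\,r\,dr\le1 .
\end{equation}

Let $g_0,g_1$ solve $(rg')'=-(\lambda r-\mu^2/r)g$, with $(g,g')$ equal to $(1,0)$ and $(0,1)$ respectively at $r=1$. Since $0\le\lambda r-\mu^2/r\le\lambda r$ on $[1,R]$ and $\lambda\delta^2\le0.37$, integrating the equation gives
\[
1-\tfrac12\lambda(r-1)^2\le g_0\le1,\qquad0\le g_1\le\log r\qquad\text{on }[1,R].
\]
Apply Green's formula to $u$ and $g_l(r)\varphi(\theta)$ on $T_\omega\cap\{r>1\}$. With $r=\sec\theta$ and $Z=rg_0\varphi$, we find
\[
f'(1)=\sqrt{2\lambda}\,\langle b,Z\rangle,\qquad f(1)=-\sqrt{2\lambda}\,\langle b,rg_1\varphi\rangle .
\]
By \eqref{elem} and \eqref{moments}, $|f(1)|\le\sqrt{2\lambda}\,\gamma\delta$. By \eqref{lommel}, $|f'(1)|\le\sqrt{2\lambda}$.

Next, the identity $\int(|\nabla u|^2-\lambda u^2)=0$ reads
\[
f(1)f'(1)+\int_1^R\Big(f'^2+\frac{\mu^2}{r^2}f^2-\lambda f^2\Big)r\,dr+\int\big(|\nabla u^\perp|^2-\lambda|u^\perp|^2\big)=0 .
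\]
Put $D=\int_1^Rf'^2r\,dr+\int|\nabla u^\perp|^2$. As $1-M=\int_1^Rf^2r\,dr+\int|u^\perp|^2$, it follows that
\[
D-\lambda(1-M)\le2\lambda\gamma\delta .
\]
The function $u^\perp$ only contains angular modes of order at least $3\nu$, so \eqref{thr} gives $\lambda\int|u^\perp|^2\le0.58\int|\nabla u^\perp|^2$. Since $f(R)=0$,
\[
\lambda\int_1^Rf^2r\,dr\le\lambda R\Big(\frac{2\delta}\pi\Big)^2\int_1^Rf'^2r\,dr\le0.16\int_1^Rf'^2r\,dr .
\]
Thus $\lambda(1-M)\le0.58D$, and therefore
\begin{equation}\label{Dbound}
D\le4.77\,\lambda\gamma\delta,\qquad1-M\le2.77\,\gamma\delta .
\end{equation}

By \eqref{lommel}, $\langle b,Z\rangle^2\ge1-2.77\gamma\delta-0.37\gamma^2$. After choosing the sign of $u$, this gives $\langle b,Z\rangle\ge0.981$ for $m=1$ and $\langle b,Z\rangle\ge0.961$ for $m=2$. Also $\|Z\|^2\le1+t^2\|\eta\varphi\|^2$, which is at most $1.01$ and $1.021$ respectively. Hence $\|b-Z\|\le0.22$ and $0.315$ respectively. Finally $|rg_0-1|\le0.185\,\eta^2$, so $\|Z-\varphi\|\le0.185\,\gamma$. The bounds on $\|b-\varphi\|$ follow.

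If $u$ is even, then $\int u_\theta^2\le\nu^2+R^2D\le\nu^2+1.35\,\eps^3\lambda$ by \eqref{Dbound}, and $|f(1)/f'(1)|\le\gamma_1\delta/0.981\le0.0075$. The last assertion holds because the linear functional $u\mapsto\langle b,\varphi_1\rangle$ does not vanish at any nonzero element of the even eigenspace.
\end{proof}

\subsection{Monotonicity of the quotients}

\begin{prop}\label{mono}
If $n\ge2$ and $S_n\le\jj_{2\nu,1}^2$, then $\frac d{d\omega}(S_n/S_1)>0$.
\end{prop}

\begin{proof}
For $\lambda\in\{S_1,S_n\}$, with eigenfunction $u$, put
\[
\Lambda=-\frac\omega{2\lambda}\frac{d\lambda}{d\omega},\qquad E=\frac1\lambda\int_{T_\omega}\frac{u_\theta^2}{r^2}.
\]
We will show that $\Lambda>e^{-1.3\eps}$ for $S_1$ and $\Lambda<e^{-1.3\eps}$ for $S_n$, which proves the proposition. By Hadamard's formula, $-d\lambda/d\omega$ is the integral of $r(\partial_nu)^2$ over the two equal sides. So \eqref{rellich} with $X=\theta\partial_\theta$ gives
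\begin{equation}\label{Lam}
\Lambda=E+\int_{-\omega}^\omega\theta\tan\theta\;b^2\,d\theta .
\end{equation}

\emph{The first eigenvalue.} Let $\ell=\int u^2\log(1/r)$. Use \eqref{rellich} with $X=r\log r\,\partial_r$, together with $\int(|\nabla u|^2-\lambda u^2)\log r=0$, which holds because $\log r$ is harmonic. We get
\[
1-E=\frac1\lambda\int_{T_\omega}u_r^2=\ell+\int_{-\omega}^\omega\log\sec\theta\;b^2\,d\theta .
\]
As $\log\sec\theta\le\theta\tan\theta$, it follows that $\ell\ge1-\Lambda$. Poincar\'e's inequality on arcs and Jensen's inequality give
\[
\Lambda\ge E\ge\frac{\nu^2}\lambda\int_{T_\omega}\frac{u^2}{r^2}\ge\frac{\nu^2}\lambda\,e^{2\ell}\ge\frac{\nu^2}\lambda\,e^{2-2\Lambda}.
\]
For $\lambda=S_1\le\jj_{\nu,1}^2$ this yields $\Lambda e^{2\Lambda-2}\ge(1+1.856\eps+1.034\eps^2)^{-2}$. If $\Lambda\le e^{-1.3\eps}$, the left side is at most $e^{-2y}$, where $y=1.95\eps-0.845\eps^2\ge1.693\eps$. This is impossible, because
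\[
e^y\ge1+1.95\eps+0.588\eps^2+0.8\eps^3>1+1.856\eps+1.034\eps^2 .
\]
The last step holds since $0.094-0.446\eps+0.8\eps^2$ has negative discriminant.

\emph{The $n$-th eigenvalue.} By \eqref{elem}, \eqref{moments} and Lemma~\ref{mode}, the integral in \eqref{Lam} is at most
\[
\omega t\,\|\eta b\|^2\le1.024\,\omega^2(0.362+0.26)^2\le\eps^3 .
\]
Identity \eqref{rellich} with $X=\partial_r$ gives $\int(u_\theta^2-\frac14u^2)r^{-3}=\lambda\int\cos\theta\,b^2d\theta\le\lambda$. By Poincar\'e's inequality on arcs, $(1-\eps^3/4)\int u_\theta^2r^{-3}\le\lambda$. H\"older's inequality and Lemma~\ref{mode} now give
\[
E^3\le\frac1{\lambda^3}\Big(\int\frac{u_\theta^2}{r^3}\Big)^2\int u_\theta^2\le(1+0.51\eps^3)\Big(\frac{\nu^2}\lambda+1.35\,\eps^3\Big).
\]
Using \eqref{elem}, \eqref{j2} and \eqref{sector}, we obtain
\[
E^3\le(1+3.15\eps^3)(1+1.619\eps)^{-4}+1.37\eps^3 .
\]
The function $e^{3.9\eps}(1+1.619\eps)^{-4}$ is log-convex, equals $1$ at $0$, and is less than $0.6605$ at $0.303$. So it is at most $1-1.12\eps$ on $[0,0.303]$. On that interval $3.15+1.37e^{3.9\eps}+3e^{1.3\eps}\le12.07$ and $12.07\eps^2\le1.11$. Therefore
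\[
E^3e^{3.9\eps}+3\eps^3e^{1.3\eps}\le1-1.12\eps+12.07\eps^3<1 .
\]
Thus $E^3e^{3.9\eps}<(1-\eps^3e^{1.3\eps})^3$, and $\Lambda\le E+\eps^3<e^{-1.3\eps}$.
\end{proof}

\subsection{Crossings and their splitting}

Let $T_{\omega,s}$ be the triangle with vertices $0$, $(1+s)(1,t)$ and $(1-s)(1,-t)$. It is the image of $T_\omega$ under $(x,y)\mapsto(x+sy/t,\,y+stx)$, and the mirror image of $T_{\omega,-s}$. Pulling back by linear maps to a fixed triangle gives an analytic family of forms \cite[Chapter VII]{Kato}. Hence the eigenvalues are locally Lipschitz in $(\omega,s)$, and analytic where they are simple.

\begin{prop}\label{cross}
There are numbers $\pi/12>\omega_3>\omega_4>\dots>0$ and $c_n>0$ such that, for each $n\ge3$, we have $S_n\le A$ on $(0,\omega_n]$ and, as $s\to0$,
\[
\lambda_n(T_{\omega_n,s})=A(\omega_n)-c_n|s|+O(s^2),\qquad\lambda_{n+1}(T_{\omega_n,s})=A(\omega_n)+c_n|s|+O(s^2).
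\]
\end{prop}

\begin{proof}
We first claim that $S_3>A$ when $\nu=6$. By \cite[Table 9.5]{AS}, $\jj_{6,2}=13.589\ldots$ and $\jj_{6,3}=17.003\ldots$. If $\lambda=S_3\le A$, then \eqref{thr} and \eqref{sector} give $16.42\le\sqrt\lambda\le16.71$. For $f(r)=J_6(\sqrt\lambda\,r)$, the function $P=f/(rf')$ satisfies
\[
\frac{dP}{d\log r}=1+(\lambda r^2-36)P^2\ge1\qquad\text{for }r\ge1/2,
\]
and $|P(1)|\le0.0075$ by Lemma~\ref{mode}. So $P$ vanishes at some $r$ with $|\log r|\le0.0075$. Then $J_6$ has a zero in $[16.2,16.9]$, a contradiction.

As $\omega\to0$, \eqref{sector} gives $\limsup S_n/A\le1/4$. For $n\ge3$ there is therefore a smallest $\omega_n\in(0,\pi/12)$ at which $S_n=A$. By Lemma~\ref{mode}, $S_{n-1}<S_n<S_{n+1}$ there. Hence $\omega_{n+1}<\omega_n$, and $\lambda_n=\lambda_{n+1}=A$ has multiplicity exactly two at $\omega_n$.

Let $u_1,u_2$ be the even and odd eigenfunctions for this eigenvalue, and $b_1,b_2$ their boundary functions, with signs as in Lemma~\ref{mode}. The deformation field $(y/t,tx)$ is tangent to the equal sides and has normal component $y/t$ on $B$. By Hadamard's formula for a multiple eigenvalue, the derivatives in $s$ of the two analytic branches are the eigenvalues of the matrix
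\[
\Big(-\frac1t\int_By\,\partial_xu_l\,\partial_xu_m\,dy\Big)_{l,m}=\Big(-\frac{2A}t\,\langle b_l\tan\theta,b_m\rangle\Big)_{l,m}.
\]
Its diagonal vanishes by parity, so we only have to show that $\langle b_1\tan\theta,b_2\rangle\ne0$.

Write $b_m=\alpha_m\varphi_m+\psi_m$ with $\psi_m\perp\varphi_m$. Lemma~\ref{mode} gives $\|\psi_1\|\le0.26$ and $\|\psi_2\|\le0.38$. As $\alpha_m=1-\frac12\|b_m-\varphi_m\|^2$, it also gives $\alpha_1\ge0.966$ and $\alpha_2\ge0.927$. By \eqref{moments}, the component of $\eta\varphi_2$ orthogonal to $\varphi_1$ has norm at most $0.392$, and that of $\eta\varphi_1$ orthogonal to $\varphi_2$ has norm at most $0.031$. Hence
\[
\langle\eta b_1,b_2\rangle\ge0.36\cdot0.966\cdot0.927-0.392\cdot0.26-0.031\cdot0.38-0.26\cdot0.38>0.1 .
\]
Since $|\tan\theta-\omega\eta|\le0.024\,\omega$, we conclude that $\langle b_1\tan\theta,b_2\rangle>0.07\,\omega$.
\end{proof}

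\section{Proof of Theorems \ref{main} and \ref{four}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $i\ge2$, or that $i=1$ and $k=j+1\ge4$. By Proposition~\ref{nonmono}, there are $p_1<p_2<p_3$ in $(0,1/2)$ such that, after replacing $\Gamma$ by $-\Gamma$ if necessary, $\Gamma(p_2)>\max(\Gamma(p_1),\Gamma(p_3))$. Choose $p'\in(p_2,p_3)$ with $\Gamma(p_1)<\Gamma(p')<\Gamma(p_2)$. Lemma~\ref{transfer} applies with $K=[p_1,p_2]$, $P(\xi)=\xi$ and $P'\equiv p'$.

The remaining triples are $(1,j,k)$ with $2\le j\le k-2$. Let $I=[\omega_k,\omega_{k-1}]$. By Proposition~\ref{cross} and Lemma~\ref{mode}, on $I$ we have
\[
S_1<\dots<S_j<S_{j+1}\le S_{k-1}\le A .
\]
Thus $\lambda_1=S_1$ and $\lambda_j=S_j$ are simple eigenvalues of $T_\omega$ for $\omega\in I$. Write $\xi_m(\omega,s)=(\lambda_m/\lambda_1)(T_{\omega,s})$. Near $I\times\{0\}$ the functions $\lambda_1$ and $\xi_j$ are analytic and even in $s$. By Proposition~\ref{mono}, $\partial_\omega\xi_j>0$ there. The implicit function theorem gives an analytic function $\Omega(\omega,s)=\omega+O(s^2)$, defined for $\omega\in I$ and small $s$, such that
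\[
\xi_j(\Omega(\omega,s),s)=\xi_j(\omega,0).
\]
Consider the continuous function
\[
\Psi(\omega,s)=\xi_k(\Omega(\omega,s),s)-\xi_k(\omega,0)=\xi_k(\omega,s)-\xi_k(\omega,0)+O(s^2).
\]
Proposition~\ref{cross}, with $n=k$ and with $n=k-1\ge3$, gives for $s>0$
\[
\Psi(\omega_k,s)=-\frac{c_k\,s}{\lambda_1(T_{\omega_k})}+O(s^2),\qquad\Psi(\omega_{k-1},s)=\frac{c_{k-1}\,s}{\lambda_1(T_{\omega_{k-1}})}+O(s^2).
\]
So for every small $s>0$ there is $\omega\in I$ with $\Psi(\omega,s)=0$. The triangles $T_\omega$ and $T_{\Omega(\omega,s),s}$ have the same $\xi_j$ and $\xi_k$, and after a dilation they share $\lambda_1,\lambda_j,\lambda_k$. The first is isosceles and the second is scalene, so they are not isometric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
All estimates are uniform for $p\in[0.3,0.45]$ and $n\le m\le n+3$. By Lemma~\ref{chi} and \eqref{quant}, $\cos2\vartheta(qw_m)=\cos2\vartheta_m=-\sin((2m-1)\pi p)+O(1/n)$. Inserting this in \eqref{quant} gives
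\[
\frac23w_m=\Big(m-\frac12\Big)\pi-\frac{1+6\sin((2m-1)\pi p)}{72\pi pq\,n}+O(n^{-2}).
\]
Put $a(p)=\sin^2(\pi p)/(pq)$. Since $\kappa_m=w_m^{2/3}$, we obtain for $m=n+1$ and $m=n+2$
\[
\frac{\kappa_{m+1}-\kappa_m}{\kappa_m-\kappa_{m-1}}=1-\frac1{3n}+\frac{a(p)\sin((2m-1)\pi p)}{3\pi^2n}+O(n^{-2}).
\]
These are the two components of $\Gamma$ for the indices $n,\dots,n+3$. Taking their sum and difference, we see that an invertible affine map of $\RR^2$, depending only on $n$, sends $\Gamma(p)$ to
\[
\mathcal E_p\big(2(n+1)\pi p\big)+O(1/n),\qquad\text{where }\ \mathcal E_p(\psi)=a(p)\,(\cos\pi p\,\sin\psi,\ \sin\pi p\,\cos\psi).
\]

The ellipses $\mathcal E_{1/3}$ and $\mathcal E_{2/5}$ have semi-axes $(1.68\ldots,2.92\ldots)$ and $(1.16\ldots,3.58\ldots)$, so they cross transversally. Hence the map $(\psi,\psi')\mapsto\mathcal E_{1/3}(\psi)-\mathcal E_{2/5}(\psi')$ has a nondegenerate zero. Multiplied by the inverse of its Jacobian matrix at that zero, it satisfies (M) on a small square $K$. On $K$ define
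\[
P=\frac{\lfloor(n+1)/3\rfloor+\psi/(2\pi)}{n+1},\qquad P'=\frac{\lfloor2(n+1)/5\rfloor+\psi'/(2\pi)}{n+1}.
\]
As $n\to\infty$ we have $P\to1/3$ and $P'\to2/5$. The affine images of $\Gamma(P)$ and $\Gamma(P')$ converge uniformly to $\mathcal E_{1/3}(\psi)$ and $\mathcal E_{2/5}(\psi')$. Condition (M) is stable under uniformly small perturbations, so Lemma~\ref{transfer} applies for every large $n$.
\end{proof}

\end{document}
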